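\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tl}{\widetilde}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The surface term in electromagnetic cloaking]{The surface term in 3-dimensional electromagnetic cloaking: sharp convergence, resonances and dependence on the regularization}
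\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\it
When a source is hidden in an approximate electromagnetic cloak, the field concentrates at the inner surface of the cloak. Lassas and Zhou showed, for a ball filled with a homogeneous isotropic medium, that the fields converge weakly in $H^{-1}$ to a distribution with a Dirac term on this surface. We determine the limit for Lipschitz shapes, bounded measurable anisotropic media and arbitrary square integrable sources. The convergence is strong in $H^{-s}$ for every $s>1/2$. Whenever the Dirac term is present, this range is optimal, and for $s<3/2$ the error is exactly of order $\rho^{s-1/2}$ in the regularization parameter $\rho$. At a resonance of the cloaked region the field has at most a simple pole in $\rho$. We compute the residue, which has a Dirac term of its own. Finally, away from resonances and for a large class of regularizations of the material parameters, we show that the density of the Dirac term depends on the regularization only through an additive constant, and that this constant does vary.}
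\medskip

\section{Introduction}

An invisibility cloak in the sense of transformation optics is a layer $\Omega\setminus\overline D$ of material, obtained from the vacuum by a change of variables that opens a point into the region $D$. The construction goes back to \cite{GLU} in electrostatics and to \cite{Le,PSS} for waves. The resulting permittivity $\varepsilon$ and permeability $\mu$ degenerate at the interface $\Sigma=\partial D$. It is therefore not clear what a solution of
\begin{equation}\label{eq:maxwell}
\nabla\times E=i\omega\mu H,\qquad \nabla\times H=-i\omega\varepsilon E+J
\end{equation}
should be near $\Sigma$, especially when the current $J$ lies in $D$. We begin with the answers that have been given.

Greenleaf, Kurylev, Lassas and Uhlmann \cite{GKLU} considered solutions of finite energy. Both tangential traces of such a solution vanish on the inner side of $\Sigma$, so none exists unless the source is non-radiating. Weder \cite{We} decoupled the two sides of $\Sigma$ and arrived at the interior condition $\nu\cdot(\nabla\times E)=\nu\cdot(\nabla\times H)=0$.

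A third approach is to open a ball of radius $\rho$ instead of a point \cite{KSVW,LiZ} and to let $\rho\to0$. Zhang, Chen, Wu and Kong \cite{ZCWK} found that the normal field then concentrates into a ``surface voltage'', which balances the jump of the tangential field in Faraday's law. Lassas and Zhou \cite{LaZ} made this rigorous by separation of variables. They take $D$ to be a ball with constant scalar $\varepsilon,\mu$ and $J$ supported away from $\Sigma$, and obtain weak convergence in $H^{-1}$ to a function plus a Dirac term on $\Sigma$. Their formula for this term has the Bessel values $j_n(\omega\sqrt{\varepsilon\mu})$ in its denominators, so it presupposes that $D$ is not resonant. They ask how the Dirac term depends on the choice of the approximation.

Nguyen and Tran \cite{NT} treated the same spherical cloak in free space, with real symmetric piecewise $C^1$ coefficients in $D$ and at every frequency. They found the optimal order of visibility. For sources orthogonal to the resonant modes they proved convergence in $D$, without a rate. For the other sources they proved that the field in $D$ is at least of order $1/\rho$. Their theorems concern $D$ and compact sets outside $\overline D$, and do not describe the layer in which the Dirac term is formed.

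Our results are the following.
\begin{enumerate}
\item For Lipschitz shapes, passive $L^\infty$ media, $L^2$ sources and arbitrary boundary data, the Dirac term is $-v\,\nu\,\delta_\Sigma$. Here $v$ is the potential of the tangential part of the interior field, normalized by the equilibrium measure of the small hole. It vanishes exactly for non-radiating sources.
\item If $v\ne0$, the fields converge in $H^{-s}(\Omega)$ if and only if $s>1/2$, and then they converge in norm. The error is exactly of order $\rho^{s-1/2}$ for $1/2<s<3/2$. For the cloak of \cite{LaZ} we find the exact order for every $s>1/2$. The fields are bounded in $L^1$ and exactly of size $\rho^{-1/2}$ in $L^2$.
\item Resonances of $D$ are included. The interior field is a convergent Laurent series in $\rho$ with at most a simple pole, and the residue is given by a finite linear system. If the pole is present, the statements in (2) hold for $\rho$ times the field.
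\item Away from resonances, we answer the question of \cite{LaZ} for uniformly bounded passive approximations that degenerate at most like $\dist(\cdot,D)^2$. They need not come from a change of variables. The fields converge strongly in $H^{-1}$ to the same limit, modulo constant multiples of $\nu\delta_\Sigma$. For the spherical ideal cloak we determine exactly which constants are produced by changes of variables.
\end{enumerate}

Like \cite{LaZ}, we assume that $\omega$ is not an eigenvalue of the empty cavity $\Omega$. Proposition \ref{prop:cavity} shows that this cannot be dropped. In (4) we obtain no rate, and linings whose parameters become unbounded as $\rho\to0$ are not covered.

The space of resonant modes, and the rescaling that leads to a static exterior problem, are as in \cite{NT}. We combine them with a volume integral equation, split into solenoidal and gradient parts. This splitting is classical in magnetostatics \cite{FP} and has been used for small particles of high refractive index \cite{ALZ}. Weighting the gradient part by $\rho$ turns the cloaking problem into a holomorphic Fredholm family.

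Section \ref{sec:setting} contains the definitions and the main theorems. Section \ref{sec:example} explains the rates in an example. The limit at the interface is analyzed in Section \ref{sec:limit}, and its dependence on the regularization in Section \ref{sec:general}. Two Sobolev estimates are proved in the Appendix.

\section{The ideal cloak and its regularizations}\label{sec:setting}

We write $U=(E,H)$ and $\M U=(i\nabla\times H,-i\nabla\times E)$. Then \eqref{eq:maxwell} reads $(\M-\omega A)U=g$, with $A=\diag(\varepsilon,\mu)$ and $g=(iJ,0)$. The operator $\M$ is formally self-adjoint, and $\M^2=\nabla\dv-\Delta$. Fields take values in $\C^6$ and potentials in $\C^2$. Gradients, divergences, traces and $3\times3$ matrices act separately on the electric and magnetic parts. The product $(\cdot,\cdot)_O$ of $L^2(O)$ is linear in its first argument, and $H^t(\Omega)$ is the space of restrictions from $H^t(\R^3)$. The space $H_0(\curl;O)$ consists of the fields in $H(\curl;O)$ with both tangential traces zero. Constants in $\lesssim$ and $\asymp$ do not depend on $\rho$, which is always small. Standard facts about these spaces can be found in \cite{ABDG,Mc}.

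A \emph{Lipschitz ball} is a bounded Lipschitz domain whose boundary is homeomorphic to a sphere. In such a domain, and in its exterior, curl-free fields are gradients. Let $D\Subset\Omega$ be Lipschitz balls with $0\in\Omega$, and put
\[
\Sigma=\partial D,\qquad \Omega^+=\Omega\setminus\overline D,\qquad d(x)=\dist(x,D).
\]
We denote outward normals by $\nu$ and the surface measure of $\Sigma$ by $\delta_\Sigma$. The cloaked source is any $g\in L^2(D)$, extended by zero. The cloaked medium is any $A\in L^\infty(D;\C^{6\times6})$ with
\[
\re A:=\tfrac12(A+A^*)\ge c>0,\qquad \im A:=\tfrac1{2i}(A-A^*)\ge0 .
\]

On $\mathcal D=\{U\in H(\curl;\Omega):\nu\times E|_{\partial\Omega}=0\}$ the operator $\M$ is self-adjoint. Its kernel consists of gradients, and it has a compact inverse on the orthogonal complement of the kernel. We call its positive eigenvalues \emph{cavity eigenvalues}. If $\omega>0$ is not one of them, then each $f\in H^{-1/2}(\mathrm{Div};\partial\Omega)$ determines a background field $U^b\in H(\curl;\Omega)$, smooth in $\Omega$, by
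\[
(\M-\omega)U^b=0\quad\text{in }\Omega,\qquad \nu\times E^b|_{\partial\Omega}=f .
\]

An orientation preserving bi-Lipschitz map $G$, with Jacobian matrix $G'$, pulls back fields, sources and media by
\[
G^*U=G'^T(U\circ G),\qquad G^*g=\adj(G')(g\circ G),\qquad G^*A=\adj(G')(A\circ G)G'^{-T},
\]
where $\adj(G')=\det(G')G'^{-1}$ is the adjugate. These operations preserve Maxwell's equations and the pairing of sources with fields. They preserve the boundary data if $G$ fixes the boundary pointwise. For smooth $U$ the identity $\M G^*U=\adj(G')(\M U)\circ G$ holds for every Lipschitz $G$, by mollification.

An \emph{ideal cloak} is given by a Lipschitz map $G_0:\overline\Omega\to\overline\Omega$ which vanishes on $\overline D$, is the identity on $\partial\Omega$, is a locally bi-Lipschitz homeomorphism of $\overline\Omega\setminus\overline D$ onto $\overline\Omega\setminus\{0\}$, and satisfies
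\[
|G_0|\asymp d,\qquad \det G_0'\asymp d^2\qquad\text{in }\Omega^+ .
\]
Its medium $\tl A_0$ is $A$ in $D$ and $G_0^*I$ in $\Omega^+$. The field $G_0^*U^b$ belongs to $H(\curl;\Omega)$, vanishes in $D$, has boundary data $f$, and satisfies
\begin{equation}\label{eq:idealbg}
\M G_0^*U^b=\omega\tl A_0\,G_0^*U^b\quad\text{in }\Omega .
\end{equation}

\subsection{Construction of approximate cloaks}
Let $\Theta$ be a bi-Lipschitz map of $D$ onto a Lipschitz ball $K$. A family of bi-Lipschitz maps $G_\rho$ of $\overline\Omega$ onto itself, equal to the identity on $\partial\Omega$, is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\begin{gathered}
G_\rho=\rho\Theta\ \text{ in }D,\qquad \det G_\rho'\asymp(\rho+d)^2\ \text{ in }\Omega^+,\\
|G_\rho'|\lesssim1\quad\text{and}\quad |G_\rho-G_0|\lesssim\rho\ \text{ in }\Omega .
\end{gathered}
\end{equation}
Thus $G_\rho^{-1}$ opens the hole $\rho K$ of the virtual space into the region $D$ of the physical space. Let $\tl A_\rho$ be $A$ in $D$ and $G_\rho^*I$ in $\Omega^+$. The physical field $\tl U_\rho\in H(\curl;\Omega)$ solves
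\begin{equation}\label{eq:cloak}
(\M-\omega\tl A_\rho)\tl U_\rho=g\quad\text{in }\Omega,\qquad \nu\times\tl E_\rho|_{\partial\Omega}=f .
\end{equation}

The cloak of \cite{LaZ,NT}, which we call the \emph{standard cloak}, has $\Omega=B_2$, $D=K=B_1$, $\Theta=\mathrm{Id}$ and
\begin{equation}\label{eq:standard}
G_\rho(x)=\big(\rho+(2-\rho)(r-1)\big)\hat x,\qquad r=|x|\in[1,2],\quad \hat x=x/r .
\end{equation}
Here $B_R$ is the ball of radius $R$ about $0$. Setting $\rho=0$ gives the \emph{spherical ideal cloak}. The same linear interpolation along rays gives admissible families whenever $\Omega$, $D$ and $K$ are star-shaped with respect to a ball about $0$.

\subsection{The interior problem and the surface potential}
For a Lipschitz ball $O$, let $V(O)$ be the orthogonal complement of $\nabla H^1(O)$ in $L^2(O)$. Its elements are the fields whose extension by zero is divergence free. Put $X(O)=\{U\in H(\curl;O):\M U\in V(O)\}$. Weder's interior problem is
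\begin{equation}\label{eq:interior}
(\M-\omega A)U=g\quad\text{in }D,\qquad U\in X(D).
\end{equation}
Let $\N$ be the space of its solutions with $g=0$. We shall see that $\dim\N<\infty$. The frequency is \emph{resonant} if $\N\neq0$. The source is \emph{non-radiating} if \eqref{eq:interior} has a solution in $H_0(\curl;D)$, which is the condition found in \cite{GKLU}.

A \emph{trapped mode} is a nonzero element of $\N\cap H_0(\curl;D)$. Extended by zero, it solves the homogeneous problem \eqref{eq:cloak} for every $\rho$. So the absence of trapped modes is necessary for uniqueness. It holds, for instance, if $\varepsilon,\mu$ are real symmetric and piecewise Lipschitz \cite{BCT}.

We call $v\in H^{1/2}(\Sigma)$ a \emph{surface potential} of $U\in X(D)$ if $U-\nabla\tl v\in H_0(\curl;D)$ for an extension $\tl v\in H^1(D)$ of $v$. In other words, the tangential part of $U$ is the surface gradient of $v$. By Lemma \ref{lem:static}, $v$ exists and is unique up to a constant. Let $m_K$ be the equilibrium probability measure of $\overline K$, and let $v[U]$ be the surface potential with
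\begin{equation}\label{eq:normalization}
\int_{\partial K}v[U]\circ\Theta^{-1}\,dm_K=0 .
\end{equation}
For the standard cloak this says that $v[U]$ has mean zero. Let $\phi[U]$ be the decaying harmonic function outside $\overline K$ with boundary values $v[U]\circ\Theta^{-1}$. We define
\[
\cT U=1_DU-v[U]\,\nu\,\delta_\Sigma,\qquad b(U,U')=(\nabla\phi[U],\nabla\phi[U'])_{\R^3\setminus K}.
\]
If there are no trapped modes, $b$ is an inner product on $\N$. Finally, put
\[
\tau_s(\rho)=\begin{cases}\rho^{s-1/2},&1/2<s<3/2,\\ \rho\,|\log\rho|^{1/2},&s=3/2,\\ \rho,&s>3/2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $(G_\rho)$ be admissible. Suppose that $\omega>0$ is not a cavity eigenvalue and that there are no trapped modes. Then, for small $\rho$, problem \eqref{eq:cloak} has a unique solution for all $f$ and $g$, and
\begin{equation}\label{eq:laurent}
\tl U_\rho|_D=\sum_{j\ge-1}\rho^jU_j
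\end{equation}
with convergence in $H(\curl;D)$. The residue $U_{-1}$ is the element of $\N$ determined by
\begin{equation}\label{eq:residue}
\omega\,b(U_{-1},U')=-(g,U')_D\qquad\text{for all }U'\in\N .
\end{equation}
\begin{enumerate}[\rm(i)]
\item Let $g\perp\N$. Then $U_0$ is the unique solution of \eqref{eq:interior} that is $b$-orthogonal to $\N$. With
\begin{equation}\label{eq:limit}
\tl U_0=G_0^*U^b+1_DU_0-v[U_0]\,\nu\,\delta_\Sigma
\end{equation}
we have, for every $s>1/2$,
\begin{equation}\label{eq:upper}
\begin{split}
\|\tl U_\rho-\tl U_0\|_{H^{-s}(\Omega)}&\le C_s\,\tau_s(\rho)\,(\|f\|+\|g\|),\\
\|\tl U_\rho\|_{L^1(\Omega)}+\rho^{1/2}\|\tl U_\rho\|_{L^2(\Omega)}&\le C\,(\|f\|+\|g\|).
\end{split}
\end{equation}
\item In {\rm(i)}, $v[U_0]=0$ if and only if $g$ is non-radiating, and then $\tl U_\rho$ is bounded in $L^2(\Omega)$. Otherwise $\|\tl U_\rho\|_{H^{-1/2}(\Omega)}\to\infty$ and, with constants depending on the data,
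\begin{equation}\label{eq:sharp}
\|\tl U_\rho\|_{L^2(\Omega)}\asymp\rho^{-1/2},\qquad \|\tl U_\rho-\tl U_0\|_{H^{-s}(\Omega)}\asymp\tau_s(\rho)
\end{equation}
for $1/2<s<3/2$. For the standard cloak \eqref{eq:sharp} holds for all $s>1/2$.
\item Let $g\not\perp\N$. Then $v[U_{-1}]\ne0$. The estimates \eqref{eq:upper} and \eqref{eq:sharp}, and the divergence in $H^{-1/2}$, hold with $\rho\tl U_\rho$ and $\cT U_{-1}$ in place of $\tl U_\rho$ and $\tl U_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\Sigma$ is smooth and that near $\Sigma$ the source vanishes and $\varepsilon,\mu$ are constant scalars. Then $\dv U_0=0$ near $\Sigma$ and $\nu\cdot U_0=0$ on $\Sigma$. By regularity for div--curl systems \cite{ABDG}, $U_0$ is smooth up to $\Sigma$, and so $v[U_0]$ is smooth. Hence (i) contains the theorem of \cite{LaZ}. In general the regularity $H^{1/2}$ is optimal: if $\N=0$, any $v\in H^{1/2}(\Sigma)$ satisfying \eqref{eq:normalization} is produced by $g=-\omega A\nabla\tl v$.
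\end{remark}

The second theorem concerns approximations that need not come from a change of variables.

\begin{theorem}\label{thm:general}
Suppose that $\omega>0$ is not a cavity eigenvalue and that $\N=0$. Let $\tl U_0$ be given by \eqref{eq:limit}, with any surface potential $v$ of the solution $U_0$ of \eqref{eq:interior}. Let $A_n$ be measurable media in $\Omega$ such that $A_n\to\tl A_0$ almost everywhere and
\begin{equation}\label{eq:class}
\re A_n\ge0,\qquad \im A_n\ge0,\qquad \epsilon_n+c\,(1_D+d^2)\le\re A_n+\im A_n\le C
\end{equation}
for some positive numbers $c,C,\epsilon_n$. Then, for large $n$, problem \eqref{eq:cloak} with medium $A_n$ has a unique solution $U^n$, and there are $c_n\in\C^2$ such that
\begin{equation}\label{eq:universal}
U^n-c_n\,\nu\,\delta_\Sigma\longrightarrow\tl U_0\qquad\text{strongly in }H^{-1}(\Omega).
\end{equation}
Suppose in addition that the ideal cloak is spherical, that $v$ has mean zero, and that in $\Omega^+$ we have $A_n=\diag(\varepsilon_n,\mu_n)$ with each block of the form $\alpha(r)\hat x\hat x^T+\beta(r)(I-\hat x\hat x^T)$. Then one can take $c_n=0$.
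\end{theorem}

For the spherical ideal cloak this covers vanishing absorption, $A_n=\tl A_0+i/n$. It also covers the replacement of the shell $0<d<1/n$ by vacuum. Both give the same limit as the standard cloak. In general, however, the constants are needed.

\begin{proposition}\label{prop:constants}
Suppose that $\omega>0$ is not a cavity eigenvalue of $B_2$ and that $\N=0$. Let $\tl U_0$ and $v$ be the limit and the surface potential for the standard cloak. Let $\mathcal C\subset\C^2\cong\R^4$ be the closed convex hull of the essential range of $v$. Then the limits obtained from admissible families for the spherical ideal cloak are exactly the distributions $\tl U_0+c\,\nu\delta_\Sigma$ with $c$ in the relative interior of $\mathcal C$.
\end{proposition}

\section{Motivation: The boundary layer of a single multipole}\label{sec:example}

Consider the standard cloak. Near the hole, in the stretched variable $z=G_\rho(x)/\rho$, the frequency is $\omega\rho$ and the field is almost static. Take as a model the gradient of $|z|^{-n-1}Y(\hat z)$, where $Y$ is a spherical harmonic of degree $n\ge1$. In the physical space this potential, extended by zero to $D$, is
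\begin{equation}\label{eq:profile}
w_\rho(x)=h_n\Big(\frac{r-1}{\ell}\Big)Y(\hat x),\qquad h_n(t)=\frac{1_{\{t>0\}}}{(1+t)^{n+1}},\qquad \ell=\frac\rho{2-\rho}.
\end{equation}
Since $w_\rho$ jumps by $Y$ across $\Sigma$, the field in the layer is $\nabla w_\rho-Y\nu\delta_\Sigma$, where the gradient is taken in the sense of distributions. As $w_\rho\to0$, only the Dirac term survives.

The error in $H^{-s}$ is governed by the norm of $w_\rho$ in $H^{1-s}$. The Fourier transform $\hat h_n$ is continuous, $\hat h_n(0)=1/n$, and $|\hat h_n(\eta)|\lesssim(1+|\eta|)^{-1}$. Therefore, for $s>1/2$,
\begin{equation}\label{eq:1d}
\|h_n(\cdot/\ell)\|_{H^{1-s}(\R)}^2\asymp\ell^2\int_\R(1+|\eta|)^{2-2s}|\hat h_n(\ell\eta)|^2\,d\eta\asymp\tau_s(\rho)^2 .
\end{equation}
This is the rate in Theorem \ref{thm:main}. The degree $n=0$ does not occur, because a curl has no flux through a closed surface. This is the origin of the normalization \eqref{eq:normalization}.

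\section{The limit at the interface}\label{sec:limit}

\subsection{A volume integral equation}
Put $\Phi_\rho=G_\rho/\rho$ and write $\tl U_\rho=\Phi_\rho^*u_\rho$, $A=\Theta^*\hat A$, $g=\Theta^*\hat g$. Then \eqref{eq:cloak} becomes
\begin{equation}\label{eq:stretched}
(\M-\omega\rho)u_\rho=p\quad\text{in }\rho^{-1}\Omega,\qquad p=1_K\big(\omega(\hat A-\rho)u_\rho+\hat g\big),
\end{equation}
where $u_\rho$ has the same electric boundary data as $\rho U^b(\rho\,\cdot)$. The medium $\hat A$ satisfies the same hypotheses as $A$. We identify $X(K)$ with $X(D)$ through $\Theta^*$, and so regard $\N$ and $b$ also as objects on $K$. Integral operators act on elements of $L^2(K)$ extended by zero.

Let $S_k$ be convolution with $e^{ik|z|}/(4\pi|z|)$. The operator
\[
R_k=(\M+k+k^{-1}\nabla\dv)S_k
\]
satisfies $(\M-k)R_k=I$. Expand the exponential, and note that the term linear in $k$ is constant in $z$. This gives
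\begin{equation}\label{eq:Rk}
R_k=-k^{-1}\Pi+\cB+kT_k,\qquad \Pi=-\nabla\dv S_0,\qquad \cB=\M S_0 .
\end{equation}
Here $\Pi$ is the orthogonal projection of $L^2(\R^3)$ onto the gradients. The convolution kernel $t_k$ of $T_k$ is entire in $k$, its coefficient of $k^j$ is homogeneous of degree $j-1$, and
\begin{equation}\label{eq:tk}
|t_k(z)|+|z||\nabla t_k(z)|\lesssim|z|^{-1}\qquad\text{for }|kz|\lesssim1 .
\end{equation}

For $y'$ near $0$, let $\Gamma(\cdot,y')$ be the matrix solution of $(\M-\omega)\Gamma=0$ in $\Omega$ whose electric boundary data cancel those of the kernel $R_\omega(\cdot-y')$. It extends holomorphically in $y'$ to a complex neighborhood of $0$, with values in $H(\curl;\Omega)$. Solutions of $(\M-\omega)U=0$ satisfy the Helmholtz equation. By Green's formula they extend holomorphically to a fixed complex neighborhood of $0$, with bounds in terms of their $L^2(\Omega)$ norm. Hence $U^b(y)$ and $\Gamma(y,y')$ are holomorphic near the origin. Put $\Gamma_\rho p(z)=\int_K\Gamma(\rho z,\rho z')p(z')\,dz'$. By scaling, for a given $p\in L^2(K)$ the first equation in \eqref{eq:stretched} has the unique solution
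\[
u_\rho=\rho U^b(\rho\,\cdot)+R_{\omega\rho}p+\rho^2\Gamma_\rho p .
\]

Let $V=V(K)$, so that $V^\perp=\nabla H^1(K)$. We write
\[
p=a+\omega\rho\,q,\qquad a\in V,\quad q\in V^\perp,
\]
and take $\xi=a+q\in L^2(K)$ as the unknown. Since $\Pi a=0$, we get $u_\rho=\rho U^b(\rho\,\cdot)+\cU_\rho\xi$, where
\begin{equation}\label{eq:Urho}
\cU_\rho\xi=\cB a-\Pi q+\omega\rho\,(\cB q+T_{\omega\rho}p)+\rho^2\Gamma_\rho p .
\end{equation}
The singular term of \eqref{eq:Rk} has disappeared. For each $R$, the operator $\cU_\rho:L^2(K)\to L^2(B_R)$ is holomorphic near $\rho=0$. Problem \eqref{eq:cloak} is equivalent to
\begin{equation}\label{eq:integral}
\cA(\rho)\xi:=a+\omega\rho q-\omega(\hat A-\rho)\,\cU_\rho\xi|_K=\hat g+\omega\rho(\hat A-\rho)U^b(\rho\,\cdot).
\end{equation}
Note that $\cA(\rho)\xi=(\M-\omega\hat A)\cU_\rho\xi$ in $K$.

\begin{lemma}\label{lem:static}
The operator $Nq=\Pi q|_K$ is an isomorphism of $V^\perp$, and $\xi\mapsto\cU_0\xi|_K$ is a bijection of $L^2(K)$ onto $X(K)$. Every $U\in X(D)$ has a surface potential, unique up to a constant. If $U=\Theta^*(\cU_0\xi|_K)$, then outside $\overline K$
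\[
\cU_0\xi=\nabla\phi[U],\qquad\text{and}\qquad \|\phi[U]\|_{H^1(\R^3\setminus\overline K)}\lesssim\|\xi\| .
\]
\end{lemma}

\begin{proof}
Let $q\in V^\perp$. By the extension theorem, $q=\nabla\psi|_K$ with $\psi\in H^1(\R^3)$ and $\|\nabla\psi\|\lesssim\|q\|$. Then $\|q\|^2=(\Pi q,\nabla\psi)_{\R^3}\lesssim\|\Pi q\|\|q\|$. So $(Nq,q)_K=\|\Pi q\|^2\gtrsim\|q\|^2$, and $N$ is an isomorphism.

The field $\cU_0\xi=\cB a-\Pi q$ satisfies $\M\cU_0\xi=a$ in $\R^3$, so its restriction is in $X(K)$. Conversely, given $u\in X(K)$, we must take $a=\M u$. Then $u-\cB a$ is curl free in $K$, so it equals $-Nq$ for exactly one $q$.

Constant fields belong to $V^\perp$, so $\int a=0$. Hence $|\cU_0\xi(z)|\lesssim\|\xi\||z|^{-3}$ for large $z$, and $\cU_0$ is bounded from $L^2(K)$ to $H(\curl;\R^3)$. Outside $\overline K$ the field $\cU_0\xi$ is curl free and divergence free. It is therefore the gradient of a harmonic function $\phi=O(\|\xi\||z|^{-2})$. By Poincar\'e's inequality, $\|\phi\|_{H^1(\R^3\setminus\overline K)}\lesssim\|\xi\|$.

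If $\tl\phi\in H^1(\R^3)$ extends $\phi$, then $\cU_0\xi-\nabla\tl\phi$ is in $H(\curl;\R^3)$ and vanishes outside $\overline K$. So $\phi\circ\Theta$ is a surface potential of $U$. By its decay, $\phi$ has zero flux through $\partial K$. The measure $m_K$ is a multiple of the normal derivative of the capacitary potential of $K$, so Green's formula gives $\int\phi\,dm_K=0$.

It remains to prove uniqueness. If $\nabla\tl v\in H_0(\curl;D)$, its extension by zero is the gradient of a function in $H^1_{\rm loc}(\R^3)$. This function is constant outside $D$, so $\tl v$ is constant on $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:remainder}
We have $\|\cU_\rho\xi-\cU_0\xi\|_{L^2(\rho^{-1}\Omega)}\lesssim\rho\|\xi\|$.
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$ and $\overline K\subset B_{R/2}$. The kernel of $\cB$ is $O(|z|^{-2})$, so $\|\cB q\|_{L^2(\R^3)}\lesssim1$. Since $\int a=0$, we have $|\int p|\lesssim\rho$. By \eqref{eq:tk}, $T_{\omega\rho}p$ is bounded in $L^2(B_R)$, and
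\[
|T_{\omega\rho}p(z)|\lesssim\rho|z|^{-1}+|z|^{-2}\lesssim|z|^{-2}\qquad\text{in }\rho^{-1}\Omega\setminus B_R .
\]
In the same way $\|\int_K\Gamma(\cdot,\rho z')p(z')\,dz'\|_{L^2(\Omega)}\lesssim\rho$. After scaling, this gives $\|\rho^2\Gamma_\rho p\|_{L^2(\rho^{-1}\Omega)}\lesssim\rho^{3/2}$. Now use \eqref{eq:Urho}.
\end{proof}

\subsection{The field in the cloaked region}

\begin{lemma}\label{lem:pole}
Under the hypotheses of Theorem \ref{thm:main}, $\dim\N<\infty$ and \eqref{eq:integral} has a unique solution for small $\rho\ne0$. The solution is meromorphic at $\rho=0$, and
\begin{equation}\label{eq:xi}
\xi_\rho=\rho^{-1}\xi_{-1}+\xi_0+O\big(|\rho|(\|f\|+\|g\|)\big),
\end{equation}
where $\xi_{-1},\xi_0$ are bounded linear functions of $g$ alone. The field $\cU_0\xi_{-1}|_K$ is the solution in $\N$ of \eqref{eq:residue}. If $g\perp\N$, then $\xi_{-1}=0$, and $\cU_0\xi_0|_K$ is the unique solution of \eqref{eq:interior} that is $b$-orthogonal to $\N$.
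\end{lemma}

\begin{proof}
We have $\cA(0)\xi=a+\omega\hat ANq-\omega\hat A\cB a$, and $\cB$ is compact on $L^2(K)$. The map $\xi\mapsto a+\omega\hat ANq$ is triangular with respect to $V\oplus V^\perp$. Its diagonal entries are $I$ and $\omega Q\hat AN$, where $Q$ projects onto $V^\perp$. They are invertible by Lemma \ref{lem:static} and the Lax--Milgram theorem. Thus $\cA(0)$ is Fredholm of index zero. By Lemma \ref{lem:static} its kernel corresponds to $\N$, which is therefore finite dimensional.

Let $u'\in\N$, and extend it to $\R^3$ as $\cU_0\xi'$. The number $\omega(\hat Au',u')_K=(\M u',u')_{\R^3}$ is real. Since $\im\hat A\ge0$, it follows that $(\im\hat A)u'=0$. Hence
\begin{equation}\label{eq:adjoint}
\M u'=\omega1_K\hat A^*u'\quad\text{in }\R^3 .
\end{equation}
Let $w\in H_{\rm loc}(\curl;\R^3)$ be such that $w$ and $\M w$ are $O(|z|^{-1})$ at infinity. As $u'=O(|z|^{-3})$, we may integrate by parts in $\R^3$, and \eqref{eq:adjoint} gives
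\[
\big((\M-\omega\hat A)w,u'\big)_K=-(\M w,u')_{\R^3\setminus K}.
\]
We apply this to $w_0=\cU_0\xi$ and to $w_1=\partial_\rho\,\cU_\rho\xi|_{\rho=0}=\omega(\cB q+T_0a)$. Outside $\overline K$ we have $(\M-\omega\rho)\cU_\rho\xi=0$, so $\M w_0=0$ and $\M w_1=\omega w_0$ there. Consequently
\begin{equation}\label{eq:key}
(\cA(0)\xi,u')_K=0,\qquad (\cA'(0)\xi,u')_K=-\omega\,b(\cU_0\xi,u').
\end{equation}

Let $\pi$ be the orthogonal projection of $L^2(K)$ onto $\N$. By \eqref{eq:key}, $\pi\cA(0)=0$. So
\[
\mathcal L(\rho)=(1-\pi)\cA(\rho)+\rho^{-1}\pi\cA(\rho)
\]
is holomorphic near $0$, and $\mathcal L(0)=\cA(0)+\pi\cA'(0)$ is Fredholm of index zero. The equation $\mathcal L(0)\xi=h$ means that
\begin{equation}\label{eq:L0}
\cA(0)\xi=(1-\pi)h,\qquad -\omega\,b(\cU_0\xi,u')=(h,u')_K\quad\text{for all }u'\in\N .
\end{equation}
If $h=0$, then $\cU_0\xi|_K$ lies in $\N$ and is $b$-orthogonal to $\N$, so $\xi=0$. Hence $\mathcal L(\rho)$ has a holomorphic inverse near $0$.

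By \eqref{eq:adjoint}, $\omega(\hat AU^b(0),u')_K=(U^b(0),\M u')_K$. This vanishes, because $\M u'\in V$ and constant fields lie in $V^\perp$. So the projection onto $\N$ of the last term in \eqref{eq:integral} is $O(|\rho|^2\|f\|)$. Thus \eqref{eq:integral} is equivalent to
\[
\mathcal L(\rho)\xi=\rho^{-1}\pi\hat g+(1-\pi)\hat g+\rho\,h_\rho,
\]
with $h_\rho$ holomorphic and $\|h_\rho\|\lesssim\|f\|$. This proves \eqref{eq:xi}, with $\mathcal L(0)\xi_{-1}=\pi\hat g$. If $\pi\hat g=0$, then $\xi_{-1}=0$ and $\mathcal L(0)\xi_0=\hat g$. The last two assertions follow from \eqref{eq:L0}.
\end{proof}

In $D$ we have $\tl U_\rho=\Theta^*(\rho U^b(\rho\,\cdot)+\cU_\rho\xi_\rho)$. So the series \eqref{eq:laurent} converges in $L^2(D)$, and by the equation also in $H(\curl;D)$. We have proved the statements of Theorem \ref{thm:main} on solvability and on $U_{-1}$ and $U_0$.

\begin{remark}
The proof of Lemma \ref{lem:remainder} shows that $\cU_\rho\xi$ has $L^2$ norm $O(\rho^{3/2}\|\xi\|)$ on the set $|z|\asymp1/\rho$. Hence, for fixed $\epsilon>0$,
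\[
\|\tl U_\rho-G_\rho^*U^b\|_{L^2(\{d>\epsilon\})}\lesssim\rho^2\|\xi_\rho\|\lesssim\rho^3\|f\|+\rho^2\|g\|+\rho\|U_{-1}\| .
\]
These are the orders of visibility found in \cite{NT} for the ball. In free space, with a radiation condition, the proof of Theorem \ref{thm:main} applies with $\Gamma=0$, and no frequency is excluded.
\end{remark}

\subsection{The boundary layer}
Let $g\perp\N$ and $\|f\|+\|g\|\le1$. Put $v=v[U_0]$, $\phi=\phi[U_0]$ and
\[
w_\rho=1_{\Omega^+}\,\phi\circ\Phi_\rho,\qquad e_\rho=\cU_\rho\xi_\rho-\cU_0\xi_0,\qquad \lambda=1+d/\rho .
\]
The function $w_\rho$ jumps by $v$ across $\Sigma$. Its distributional gradient in $\Omega$ is therefore $1_{\Omega^+}\Phi_\rho^*\nabla\phi+v\nu\delta_\Sigma$. By Lemma \ref{lem:static}, $\Phi_\rho^*\cU_0\xi_0=\cT U_0+\nabla w_\rho$. We obtain the exact formula
\begin{equation}\label{eq:split}
\tl U_\rho-\tl U_0=\nabla w_\rho+\mathcal R_\rho,\qquad \mathcal R_\rho=(G_\rho^*U^b-G_0^*U^b)+\Phi_\rho^*e_\rho .
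\end{equation}

\begin{lemma}\label{lem:upper}
For $s>1/2$,
\begin{gather}
\|\lambda w_\rho\|_{L^2(\Omega^+)}\lesssim\rho^{1/2},\qquad \|\lambda\nabla w_\rho\|_{L^2(\Omega^+)}\lesssim\rho^{-1/2},\qquad \|w_\rho\|_{H^{1-s}(\Omega)}\lesssim\tau_s(\rho),\label{eq:w}\\
\|\Phi_\rho^*e_\rho\|_{L^1(\Omega)}\lesssim\rho,\qquad \|\mathcal R_\rho\|_{L^2(\Omega)}\lesssim1,\qquad \|\mathcal R_\rho\|_{H^{-s}(\Omega)}\lesssim\rho^{\min(s,1)}.\label{eq:R}
\end{gather}
Consequently \eqref{eq:upper} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:admissible}, in $\Omega^+$ we have $1+|\Phi_\rho|\asymp\lambda$, $|\Phi_\rho'|\lesssim\rho^{-1}$ and $\det\Phi_\rho'\asymp\lambda^2/\rho$. So, for any function $h$,
\begin{equation}\label{eq:change}
\|\lambda\,h\circ\Phi_\rho\|_{L^2(\Omega^+)}\asymp\rho^{1/2}\|h\|_{L^2(\rho^{-1}\Omega\setminus K)} .
\end{equation}
With $h=\phi$ and $h=\nabla\phi$ this gives the first two bounds in \eqref{eq:w}. The third follows from \eqref{eq:positive} if $s<1$, and from \eqref{eq:negative} if $s\ge1$.

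Lemmas \ref{lem:remainder} and \ref{lem:pole} give $\|e_\rho\|_{L^2(\rho^{-1}\Omega)}\lesssim\rho$. Hence
\[
\|\Phi_\rho^*e_\rho\|_{L^2(D)}\lesssim\rho,\qquad \|\lambda\Phi_\rho^*e_\rho\|_{L^2(\Omega^+)}\lesssim\rho^{1/2}.
\]
By \eqref{eq:negative} with $t=s$, the field $\Phi_\rho^*e_\rho$ is $O(\rho)$ in $H^{-s}(\Omega)$. It is also $O(\rho)$ in $L^1(\Omega)$, since $\|\lambda^{-1}\|_{L^2(\Omega^+)}\lesssim\rho^{1/2}$. Together with Lemma \ref{lem:background}, this proves \eqref{eq:R}.

The same bound on $\lambda^{-1}$ gives $\|\nabla w_\rho\|_{L^1(\Omega^+)}\lesssim1$. The two Dirac terms in $\tl U_\rho=\tl U_0+\nabla w_\rho+\mathcal R_\rho$ cancel, and \eqref{eq:upper} follows.
\end{proof}

\begin{lemma}\label{lem:lower}
If $v\ne0$, then $\|\tl U_\rho\|_{H^{-1/2}(\Omega)}\to\infty$, and \eqref{eq:sharp} holds in the stated ranges of $s$.
\end{lemma}

\begin{proof}
Smooth functions vanishing near $\Sigma$ are dense in $H^{1/2}(\R^3)$. So $v\nu\delta_\Sigma\notin H^{-1/2}$, and no sequence converging to $\tl U_0$ is bounded in $H^{-1/2}(\Omega)$.

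Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline D$. Choose $R$ such that $\phi\not\equiv0$ in $B_R\setminus\overline K$. On the preimage of this set under $\Phi_\rho$ we have $\lambda\asymp1$ and $\chi=1$. Let $|t|<1/2$. By \eqref{eq:change} and \eqref{eq:w}, with norms on $\R^3$,
\[
\rho\lesssim\|\chi w_\rho\|_{L^2}^2\le\|\chi w_\rho\|_{H^t}\|\chi w_\rho\|_{H^{-t}}\lesssim\rho^{1/2+t}\|\chi w_\rho\|_{H^t}.
\]
In other words, for $1/2<s<3/2$,
\begin{equation}\label{eq:wlower}
\|\chi w_\rho\|_{H^{1-s}}\gtrsim\tau_s(\rho).
\end{equation}
Take $s=3/4$ here and $t=1/4$ in \eqref{eq:positive}. This gives $\|\nabla w_\rho\|_{L^2(\Omega^+)}\gtrsim\rho^{-1/2}$, and the lower bound for $\|\tl U_\rho\|_{L^2}$ follows from \eqref{eq:split} and \eqref{eq:R}.

Next we apply the identity $\|h\|_{H^{1-s}}^2=\|h\|_{H^{-s}}^2+\|\nabla h\|_{H^{-s}}^2$ to $h=\chi w_\rho$. By \eqref{eq:w}, both $\|\chi w_\rho\|_{H^{-s}}$ and $\|w_\rho\nabla\chi\|_{L^2}$ are $O(\rho)$. So \eqref{eq:split} and \eqref{eq:R} give
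\[
\|\tl U_\rho-\tl U_0\|_{H^{-s}(\Omega)}\ge c\,\|\chi w_\rho\|_{H^{1-s}}-C\rho^{\min(s,1)} .
\]
For $s\le3/2$ the last term is $o(\tau_s(\rho))$. Thus \eqref{eq:sharp} holds for every $s\le 3/2$ for which \eqref{eq:wlower} holds.

Now consider the standard cloak. As $v\ne0$ has mean zero, there is a spherical harmonic $Y$ of some degree $n\ge1$, with values in $\C^2$, such that $\int_\Sigma v\cdot\overline Y=1$. In the notation of \eqref{eq:profile},
\[
\int_{|\hat x|=1}w_\rho(r\hat x)\cdot\overline{Y(\hat x)}\,d\hat x=h_n\big((r-1)/\ell\big).
\]
Let $\zeta\in C_c^\infty(1/2,3/2)$ equal $1$ near $1$, and take $\chi=1$ on $B_{3/2}$. By interpolation, the map $\varphi\mapsto r^{-2}\zeta(r)\varphi(r-1)Y(\hat x)$ is bounded from $H^{1/2}(\R)$ to $H^{1/2}(\R^3)$. By duality,
\[
\|\chi w_\rho\|_{H^{-1/2}}\ge c\,\|h_n(\cdot/\ell)\|_{H^{-1/2}(\R)}-C\rho^2 .
\]
With \eqref{eq:1d}, this proves \eqref{eq:wlower} for $s=3/2$.

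For $s>3/2$, note that the standard cloak satisfies $|G_\rho'-G_0'|\lesssim\rho$. So \eqref{eq:R} gives $\|\mathcal R_\rho\|_{L^1(B_{3/2})}\lesssim\rho$. Test \eqref{eq:split} with $r^{-2}\zeta(r)Y(\hat x)\hat x$, where now $\zeta\in C_c^\infty(1/2,3/2)$ is real and $\zeta'(1)=1$. The term $\nabla w_\rho$ contributes
\[
-\int h_n\big((r-1)/\ell\big)\zeta'(r)\,dr=-\frac\rho{2n}+o(\rho).
\]
The term $\mathcal R_\rho$ contributes at most $C\rho\sup|\zeta|$, with $C$ independent of $\zeta$. Fixing $\zeta$ with small supremum, we obtain the lower bound $c\rho$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Part (i) follows from Lemmas \ref{lem:pole} and \ref{lem:upper}. If $v[U_0]=0$, then $U_0\in H_0(\curl;D)$, so $g$ is non-radiating. Moreover $w_\rho=0$, so $\tl U_\rho$ is bounded in $L^2$ by \eqref{eq:R}. Conversely, a solution $U\in H_0(\curl;D)$ of \eqref{eq:interior} has $v[U]=0$. It is thus $b$-orthogonal to $\N$, and equals $U_0$. The rest of (ii) is Lemma \ref{lem:lower}.

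In case (iii), $U_{-1}\ne0$ by \eqref{eq:residue}. Since $U_{-1}$ is not a trapped mode, $v[U_{-1}]\ne0$. We have
\[
\rho\tl U_\rho=\rho\,G_\rho^*U^b+\Phi_\rho^*\cU_\rho(\rho\xi_\rho),\qquad \rho\xi_\rho=\xi_{-1}+O(\rho).
\]
So \eqref{eq:split} holds for $\rho\tl U_\rho-\cT U_{-1}$, with $\rho\xi_\rho,\xi_{-1}$ in place of $\xi_\rho,\xi_0$. The first term of $\mathcal R_\rho$ is replaced by $\rho\,G_\rho^*U^b$, which is $O(\rho)$ in $L^2(\Omega)$. The proofs of Lemmas \ref{lem:upper} and \ref{lem:lower} apply without further change.
\end{proof}

\subsection{Cavity eigenvalues}
At a cavity eigenvalue the background field does not exist for general $f$. Even for $f=0$, the bounds \eqref{eq:upper} fail.

\begin{proposition}\label{prop:cavity}
Let $(G_\rho)$ be admissible, let $\omega$ be a cavity eigenvalue, and let $\N=0$ and $f=0$. For $g$ outside a closed hyperplane of $L^2(D)$, any sequence of solutions of \eqref{eq:cloak} with $\rho\to0$ satisfies $\liminf\rho\|\tl U_\rho\|_{L^1(\Omega)}>0$.
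\end{proposition}

\begin{proof}
Let $P$ be an eigenfield of the cavity, and let $P=P_l+P_{l+1}+\cdots$, with $P_l\ne0$, be its expansion at $0$ in homogeneous polynomials. Then $\M P_l=0$, so $P_l|_K\in V^\perp$.

Suppose that $\|\tl U_\rho\|_{L^1}=o(1/\rho)$ along a sequence. Choose $B_r\Subset\Omega$ so small that $\omega$ is not a cavity eigenvalue of $B_r$. Near $\partial B_r$ the virtual fields $(G_\rho^{-1})^*\tl U_\rho$ are $o(1/\rho)$ in $L^1$ and solve the Helmholtz equation. So their boundary data on $\partial B_r$ are $o(1/\rho)$. Lemma \ref{lem:pole} involves only the virtual space, and we apply it with $B_r$ in place of $\Omega$. It shows that in \eqref{eq:stretched} we have $p=a_\rho+\omega\rho q_\rho$, where $a_\rho+q_\rho\to a+q=\cA(0)^{-1}\hat g$.

Since $f=0$ and $\M$ is self-adjoint on $\mathcal D$, we have $(p,P(\rho\,\cdot))_K=0$. Divide by $\rho^{l+1}$ and use $(a_\rho,P_l)_K=0$. In the limit,
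\[
(a,P_{l+1})_K+\omega(q,P_l)_K=0 .
\]
This is a continuous linear condition on $g$. It is nontrivial, since it fails for $a=0$, $q=P_l|_K$.
\end{proof}

\section{Dependence on the regularization}\label{sec:general}

\subsection{Approximations of the material parameters}
No Green's function is available here. We use instead the usual div--curl argument for the convergence of energies.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The field $U_0$ and its surface potential exist by Lemmas \ref{lem:static} and \ref{lem:pole}, applied with $K=D$ and $\Theta=\mathrm{Id}$. Let $\tl v\in H^1(D)$ extend $v$, and put
\[
U^\circ=G_0^*U^b+1_DU_0,\qquad Z=U^\circ-1_D\nabla\tl v .
\]
Then $\tl U_0=Z+\nabla(1_D\tl v)$. By \eqref{eq:idealbg} and the definition of $v$, the field $Z$ is in $H(\curl;\Omega)$, has boundary data $f$, and satisfies $\M Z=\omega\tl A_0U^\circ+g$.

Put $\Lambda_n=\re A_n+\im A_n$ and $C_n=\Lambda_n^{-1/2}A_n\Lambda_n^{-1/2}$, and define $\Lambda_0,C_0$ from $\tl A_0$ in the same way. The matrices $\re C_n$ and $\im C_n$ are nonnegative and have sum $I$. Hence $C_n\to C_0$ boundedly almost everywhere, and
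\begin{equation}\label{eq:coercive}
\|Y\|_{L^2(\Omega)}^2\le\sqrt2\,|(C_nY,Y)_\Omega| .
\end{equation}

We claim the following, along any subsequence of indices. \emph{Let $U^n$ solve the problem with medium $A_n$ and data $(t_nf,t_ng)$, where $t_n\to t$ in $\R$. If $Y_n=\Lambda_n^{1/2}U^n$ is bounded in $L^2(\Omega)$, then $Y_n\to t\Lambda_0^{1/2}U^\circ$ in $L^2(\Omega)$.}

We first identify the weak limit. Suppose that $Y_n\rightharpoonup Y=\Lambda_0^{1/2}U$. Then
\[
\M U^n=\omega\Lambda_n^{1/2}C_nY_n+t_ng\rightharpoonup\omega\tl A_0U+tg\quad\text{in }L^2(\Omega),
\]
so this limit is divergence free in $\Omega$. By \eqref{eq:class}, $U^n\rightharpoonup U$ in $H(\curl)$ on $D$ and on each set $\{d>\epsilon\}$. The virtual field $U'=(G_0^{-1})^*U$ has $L^2(\Omega)$ norm $\|Y\|_{L^2(\Omega^+)}$ and boundary data $tf$. The distribution $(\M-\omega)U'$ lies in $H^{-1}$ and is supported at the origin, so it vanishes. Thus $U'=tU^b$. By \eqref{eq:idealbg}, $1_{\Omega^+}\tl A_0U$ is divergence free in $\Omega$. Hence so is $1_D(\omega AU+tg)$, which means that $U|_D\in X(D)$. As $\N=0$, we get $U|_D=tU_0$. We have shown that $U=tU^\circ$ and $\M U^n\rightharpoonup t\M Z$.

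Now $U^n-t_nZ\in\mathcal D$, and $\M(U^n-t_nZ)\rightharpoonup0$. By compactness,
\begin{equation}\label{eq:hodge}
U^n-t_nZ=W_n+\nabla\psi_n,\qquad W_n\to0\ \text{ in }L^2(\Omega),
\end{equation}
where $\nabla\psi_n$ is the projection of $U^n-t_nZ$ onto the kernel of $\M|_{\mathcal D}$. Let $\zeta$ be smooth, equal to $1$ near $\partial\Omega$ and to $0$ near $\overline D$. Then $U^n-t_n\zeta Z\in\mathcal D$, so its image under $\M$ is orthogonal to $\nabla\psi_n$. Therefore
\[
(\M U^n,U^n-t_nZ)_\Omega=\big(\M(U^n-t_n\zeta Z),W_n\big)_\Omega+t_n\big(\M(\zeta Z),U^n-t_nZ\big)_\Omega\to0 .
\]
Moreover $(\M Z,Z)_\Omega=(\M Z,U^\circ)_\Omega$, because $\M Z|_D\in V(D)$. It follows that
\[
\omega(C_nY_n,Y_n)_\Omega=(\M U^n-t_ng,U^n)_\Omega\to t^2(\M Z-g,U^\circ)_\Omega=\omega(C_0Y,Y)_\Omega .
\]
As $C_nY$ and $C_n^*Y$ converge strongly, we obtain $(C_n(Y_n-Y),Y_n-Y)_\Omega\to0$. The claim follows from \eqref{eq:coercive}.

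By the claim, there is no sequence with $\|Y_n\|=1$ and $t_n\to0$. So for large $n$ the homogeneous problem has only the zero solution, and $Y_n$ is bounded for the data $(f,g)$. Existence follows because $\M-\omega A_n:\mathcal D\to L^2(\Omega)$ is Fredholm of index zero. Indeed, up to a compact operator it is triangular with respect to $\ker\M|_{\mathcal D}$ and its complement. The diagonal entries are invertible, since $\re((1-i)A_n)=\Lambda_n\ge\epsilon_n$.

Take now $t_n=1$. Since $U^\circ\in L^2(\Omega)$, the claim gives $\Lambda_n^{1/2}(U^n-U^\circ)\to0$, and so $(1_D+d)(U^n-U^\circ)\to0$ in $L^2(\Omega)$. Put $\theta_n=\psi_n-1_D\tl v$. By \eqref{eq:hodge},
\[
U^n-\tl U_0=W_n+\nabla\theta_n\quad\text{in }\Omega,\qquad \|\nabla\theta_n\|_{L^2(D)}+\|d\,\nabla\theta_n\|_{L^2(\Omega^+)}\to0 .
\]
On a bounded Lipschitz domain $O$ one has the weighted Poincar\'e inequality \cite{BS}
\[
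\inf_{c}\|\theta-c\|_{L^2(O)}\le C\,\|\dist(\cdot,\partial O)\nabla\theta\|_{L^2(O)} .
\]
We apply it in $D$ and in $\Omega^+$. It gives constants $c_n^\pm$ with $\theta_n-c_n^-1_D-c_n^+1_{\Omega^+}\to0$ in $L^2(\Omega)$. Taking the gradient, we obtain \eqref{eq:universal} with $c_n=c_n^+-c_n^-$.

Finally, consider the radial case. The field $\M U^n$ is divergence free in $B_2$ and equals $\omega A_nU^n$ in $\Omega^+$. As $\alpha(r)\ne0$, the mean of $\hat x\cdot U^n$ over $|x|=r$ vanishes for almost every $r\in(1,2)$. The same is true of $U^\circ$. Test \eqref{eq:universal} with $\zeta(r)\hat x$, where $\zeta\in C_c^\infty(0,2)$ and $\zeta(1)=1$. Since $U^n\to U_0$ in $L^2(D)$ and $\int_\Sigma v=0$, we get $c_n\to0$.
\end{proof}

\subsection{The range of the constant}

\begin{proof}[Proof of Proposition \ref{prop:constants}]
Since $\N=0$, the field $U_0$ does not depend on the family. By Theorem \ref{thm:main} the limit is $\tl U_0+c\,\nu\delta_\Sigma$, where $c=\int_\Sigma v\,dm$ and $m$ is the image of $m_K$ under $\Theta^{-1}$.

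The measure $m_K$ is the harmonic measure of the exterior of $K$ with pole at infinity. By Dahlberg's theorem \cite{Da}, harmonic measure on a Lipschitz boundary has an $L^2$ density that is positive almost everywhere. Hence a real affine function that is nonnegative on $\mathcal C$ and vanishes at $c$ vanishes on all of $\mathcal C$. So $c$ is in the relative interior of $\mathcal C$.

Conversely, let $m$ be a probability measure on the unit sphere with a smooth positive density. By Moser's theorem \cite{Mo}, there is a smooth family $\sigma_t$, $t\ge0$, of diffeomorphisms of the sphere such that $\sigma_t=\mathrm{Id}$ for $t\ge1$ and $\sigma_0$ carries $m$ to the normalized area measure. Define
\[
G_\rho(r\hat x)=\begin{cases}\rho r\,\sigma_{2-2r}(\hat x),&r\le1,\\ \big(\rho+(2-\rho)(r-1)\big)\,\sigma_{(r-1)/\rho}(\hat x),&1\le r\le2.\end{cases}
\]
In $\Omega^+$ this differs from \eqref{eq:standard} only for $r<1+\rho$. There $|G_\rho|\le3\rho$, so $G_\rho'$ remains bounded and $|G_\rho-G_0|\lesssim\rho$. The Jacobian determinant is multiplied by that of $\sigma_t$. Thus the family is admissible, with $K=B_1$, and it produces the constant $\int v\,dm$.

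These constants form a convex subset of $\mathcal C$. Concentrating $m$ at Lebesgue points of $v$, we see that this subset is dense in $\mathcal C$. In finite dimensions, a dense convex subset of $\mathcal C$ contains the relative interior of $\mathcal C$.
\end{proof}

\appendix
\section{Two Sobolev estimates}

\begin{lemma}\label{lem:layer}
Let $w\in L^2(\Omega)$ vanish in $D$, and let $\lambda=1+d/\rho$. Then
\begin{align}
\|w\|_{H^{-t}(\Omega)}&\lesssim\rho^{-1/2}\tau_{1+t}(\rho)\,\|\lambda w\|_{L^2(\Omega^+)},&&t\ge0,\label{eq:negative}\\
\|w\|_{H^t(\Omega)}&\lesssim\|w\|_{L^2(\Omega^+)}^{1-t}\|w\|_{H^1(\Omega^+)}^t,&&0<t<1/2 .\label{eq:positive}
\end{align}
\end{lemma}

\begin{proof}
For $0<t<1/2$, extension by zero from a Lipschitz domain is bounded on $H^t$. So \eqref{eq:positive} is the interpolation inequality in $\Omega^+$.

For \eqref{eq:negative} we may assume $t\le1$. By duality it suffices to show that
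\[
\|\lambda^{-1}\varphi\|_{L^2(\Omega^+)}\lesssim\rho^{-1/2}\tau_{1+t}(\rho)\|\varphi\|_{H^t(\R^3)} .
\]
Away from $\Sigma$ we have $\lambda^{-1}\lesssim\rho$, and this is clear. Near $\Sigma$ we use a partition of unity and bi-Lipschitz charts, which preserve $H^t$, to replace $d$ by $|x_3|$. Since $H^t(\R^3)\subset L^2(\R^2;H^t(\R))$, it remains to treat functions of $x_3$ alone.

Let $\|\varphi\|_{H^t(\R)}=1$. The part of $\varphi$ with frequencies $|\eta|>1/\rho$ has $L^2$ norm at most $\rho^t\lesssim\rho^{-1/2}\tau_{1+t}(\rho)$. The other part is bounded pointwise by
\[
C\Big(\int_{|\eta|<1/\rho}(1+|\eta|)^{-2t}\,d\eta\Big)^{1/2}\asymp\rho^{-1}\tau_{1+t}(\rho).
\]
Since $\|(1+|x_3|/\rho)^{-1}\|_{L^2(\R)}\asymp\rho^{1/2}$, the estimate follows.
\end{proof}

\begin{lemma}\label{lem:background}
For an admissible family and $s\ge0$,
\[
\|G_\rho^*U^b\|_{L^2(\Omega)}\lesssim\|f\|,\qquad \|G_\rho^*U^b-G_0^*U^b\|_{H^{-s}(\Omega)}\lesssim\rho^{\min(s,1)}\|f\| .
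\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and fix $B_r\Subset\Omega$. On the preimage of $\Omega\setminus B_r$ the map $G_\rho$ is injective and its Jacobian determinant is bounded below. So, uniformly for small $\rho\ge0$,
\begin{equation}\label{eq:composition}
\|h\circ G_\rho\|_{L^2(\Omega)}\lesssim\|h\|_{L^2(\Omega)}+\sup_{B_r}|h| .
\end{equation}
This gives the first bound.

Extend $U^b$ boundedly to $H(\curl;\R^3)$ and take its Helmholtz decomposition $W+\nabla\psi$, with $W\in H^1(\R^3)$ and $\nabla\psi\in L^2(\R^3)$. Since $\dv U^b=0$, the function $\psi$ is harmonic in $\Omega$. So $\psi$ and $W$ are smooth in $\Omega$, with interior bounds. To $h=W$ and $h=\psi$ we apply the inequality
\[
|h(y)-h(y')|\le C|y-y'|\big(M|\nabla h|(y)+M|\nabla h|(y')\big),
\]
which holds at Lebesgue points of a Sobolev function, $M$ being the Hardy--Littlewood maximal operator (see \cite{Ha}). The function $M|\nabla h|$ is in $L^2$ and is bounded on $B_r$. By \eqref{eq:admissible} and \eqref{eq:composition}, $\|h\circ G_\rho-h\circ G_0\|_{L^2(\Omega)}\lesssim\rho$.

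Put $\theta=\psi\circ G_\rho-\psi\circ G_0+(G_\rho-G_0)\cdot(W\circ G_0)$. The product rule gives
\[
G_\rho^*U^b-G_0^*U^b=\nabla\theta+G_\rho'^T(W\circ G_\rho-W\circ G_0)-(W\circ G_0)'^T(G_\rho-G_0).
\]
The function $\theta$ and the last two terms are $O(\rho)$ in $L^2(\Omega)$. The left side is bounded in $L^2(\Omega)$, so $\theta$ is bounded in $H^1(\Omega)$. Hence $\|\theta\|_{H^{1-s}(\Omega)}\lesssim\rho^s$ for $0\le s\le1$, which proves the second bound.
\end{proof}

\end{document}
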